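\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}
\newtheorem{myobs}{Observation}
\newtheorem{mycom}{Comment}
\newtheorem{myrem}{Remark}
\newtheorem{myprop}{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title{Emulating complex quantum mechanics is agreeing on a complex unit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how well real *-tensor networks, or equivalently real quantum mechanics, can emulate complex quantum mechanics on any causal network whose measurements come last. The answer is a single number $\kappa$, the largest probability with which the parties can agree on the sign of the complex unit. Every complex model has a real emulation that works with probability arbitrarily close to $\kappa$. Conversely, we construct games that a complex model wins with certainty and whose real winning probability tends to $\kappa$. We find $\kappa=1/2$ for entanglement swapping and $\kappa=2^{1-m}$ for a star with $m$ sources. We also evaluate $\kappa$ for all bipartite graphs, all graphs with a perfect matching, and one-dimensional circuits. On a connected network, all complex models have an exact real emulation if and only if one source reaches every party.
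\end{abstract}

\section{Introduction}
Quantum mechanics is usually written with complex numbers, although its predictions are real. Bauer \cite{Bauer} formulated classical and quantum models as networks of positive *-tensors, which are real arrays whose indices carry real *-algebras. He showed that real matrix algebras suffice to emulate every such model. Complex tensors enter this formalism through realification, which, as he notes, does not commute with the tensor product.

In a causal network this has consequences. Every source comes with its own complex unit, and nothing tells two independent sources which of $\pm i$ the other one uses. So the emulation result leaves open how well *-tensor models reproduce ordinary complex models with the same causal shape. The following is known:
\begin{itemize}
\item With one source shared by all parties, real models reproduce all complex predictions \cite{Pal,MMG}. In any network it is enough to supply an additional global reference state \cite{WGS}.
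\item With two independent sources in an entanglement swapping setup, they do not \cite{Renou}. Ying et al.\ \cite{Ying} attribute this to a missing reference frame for time reversal, and give necessary conditions for a causal structure to show a gap.
\item In a star with $m$ sources, Sarkar et al.\ \cite{Sarkar} obtain a complex-to-real ratio of $m-1$, under additional constraints on the observed statistics.
\item The strongest separations we know of are those of Batle et al.\ \cite{Batle}. They consider scores that are linear in the product of binary outcomes of the outer parties. For these they prove that the best ratio with two sources is $\pi/2$. For a star with $m$ sources they prove the upper bound $(\pi/2)^{m-1}$, and for even $m$ they construct tests with ratio $(3/2)^{m/4}$.
\end{itemize}

We consider all games, that is, all scores with values in $[0,1]$, on all networks of sources and channels followed by measurements. Our results are:
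\begin{itemize}
\item \emph{An exact formula}: The largest complex-to-real ratio is $1/\kappa$. The largest difference in winning probability is $1-\kappa$, and so is the worst-case error of the best emulation. Here $\kappa$ is defined by an agreement problem that has no settings and no score.
\item \emph{Optimal separations}: The ratio is $2$ for two sources and $2^{m-1}$ for a star, approached by games that a complex model always wins. For two sources the difference in winning probability approaches $1/2$. The scores of \cite{Batle}, rescaled to games, give at most $(1-2/\pi)/2<0.19$.
\item \emph{A classification}: Every connected network without a common source separates the two theories, even if the sources may share classical randomness.
\end{itemize}

The main difficulty is the converse bound. Self-testing describes strategies that win almost always, whereas we must control strategies that win with probability as small as $2^{1-m}$. We show that parallel repetition removes every real strategy's advantage except that of guessing the complex unit. The winning probability therefore converges to $\kappa$ instead of $0$.

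Several tools are borrowed. Switching between a model and its conjugate according to a reference system is the idea behind \cite{MMG,MM,WGS}. Self-testing three Pauli observables up to conjugation goes back to \cite{MM}, and aligning the conjugations with Bell measurements to \cite{Bowles}. Our basic game uses an identity from the Mermin--Peres square \cite{Mermin}. Conditioning on a few rounds is standard in parallel repetition \cite{Raz,KV}, and its combination with mutual information and Uhlmann's theorem is from \cite{CS,JPY}.

Sec.~(\ref{sec:pre}) introduces models and the constant $\kappa$, and Sec.~(\ref{sec:main}) states the main result. In Sec.~(\ref{sec:emul}) we construct the emulation, and in Sec.~(\ref{sec:games}) we prove that it is optimal. In Sec.~(\ref{sec:setups}) we evaluate $\kappa$.

\section{Mathematical prerequisites}
\label{sec:pre}
All spaces are finite-dimensional, with no bound on the dimension. A bar denotes entry-wise complex conjugation.

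\subsection{Shapes and models}
\begin{mydef}
A {\bf shape} is a finite directed acyclic graph without isolated vertices. Vertices without incoming edges are {\bf sources}. Vertices without outgoing edges are {\bf parties}, labeled $v=1,\ldots,n$. A vertex {\bf reaches} a party if a directed path leads from it to that party. Two parties are {\bf adjacent} if some source reaches both. We always assume that $n\geq2$ and that the adjacency graph of the parties is connected.
\end{mydef}

\begin{mydef}
A {\bf complex model} of a given shape associates a space $\C^d$ to each edge, a density matrix to each source, and a channel to each intermediate vertex. Together these prepare a state $\rho$ on $\bigotimes_v\HH_v$, where $\HH_v$ is the product of the spaces entering $v$. Each party has a POVM $M_v(a_v|x_v)$ for each of finitely many settings $x_v$. The {\bf prediction} of the model is
\begin{equation}
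p(a|x)=\Tr\Big[\rho\,\bigotimes_v M_v(a_v|x_v)\Big].
\end{equation}
The model is {\bf real} if all source states, Kraus operators and POVM elements are real matrices. In that case we call $\rho$ a {\bf real preparation}.
\end{mydef}

\begin{myobs}
\label{obs:star}
Consider the causal *-tensor models of \cite{Bauer} with one tensor per vertex, arbitrary *-algebras on the edges, and classical open indices for the settings and outcomes. They have the same predictions as real models of that shape.

This is the emulation result of \cite[Sec.~7]{Bauer}, and we only record why it respects normalization. A normalized positive *-tensor is a unital completely positive map from its out algebras to its in algebras, with tensor products taken over $\R$. Embed each edge algebra into a real matrix algebra by a unital *-homomorphism $\iota$, and let $P$ be the orthogonal projection back onto it. Both maps are unital and completely positive, and $P\circ\iota$ is the identity. Insert $P\circ\iota$ on every edge and absorb the two factors into the two end vertices. Every tensor is now a unital map between real matrix algebras with a real positive semidefinite Choi matrix, so it has real Kraus operators. The converse inclusion is the special case of matrix algebras.

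In particular, all our bounds on real models also cover complex and quaternion *-algebras on the edges.
\end{myobs}

\begin{mycom}
Independent sources are represented by a tensor product of states, as in \cite{Bauer,Renou,Batle}. Other notions of independence lead to other conclusions \cite{HW}.
\end{mycom}

\subsection{Frames}
\begin{mydef}
A {\bf frame} is a matrix $F\geq0$ with $F+\overline F=1$. Equivalently, $F=(1+O)/2$ with $O$ Hermitian, purely imaginary, and of norm at most $1$. Given one frame per party, put
\begin{equation}
A_F=\bigotimes_vF_v+\bigotimes_v\overline{F_v}.
\end{equation}
The {\bf agreement constant} of a shape is
\begin{equation}
\kappa=\sup\Tr(\rho A_F),
\end{equation}
where the supremum runs over all real preparations $\rho$ and all frames $F_v$ on the spaces $\HH_v$.
\end{mydef}

\begin{mycom}
If $O^2=1$, then $J=iO$ is a real antisymmetric matrix with $J^2=-1$. So $1$ and $J$ span a local copy of the complex number *-algebra, and $F$ and $\overline F$ project onto $J=i$ and $J=-i$. In general we regard $\{F_v,\overline{F_v}\}$ as a complex POVM with outcome $o_v=\pm1$. Then $\Tr(\rho A_F)$ is the probability that all $o_v$ are equal. Since $\rho$ is real, each single $o_v$ is a fair coin.
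\end{mycom}

\subsection{Entropy and purifications}
We write $D$ for the relative entropy and $I$ for the mutual information, both with natural logarithms. We use two standard consequences of the chain rule and strong subadditivity \cite{Wilde}. If $y_1,y_2,\ldots$ are independent classical variables and $\mathcal R$ is a quantum system, then $\sum_iI(y_i:\mathcal R)\leq I(y_1y_2\ldots:\mathcal R)$. If $b$ is classical with $N$ values, then $I(y:b|\mathcal R)\leq\ln N$.

\begin{myobs}
\label{obs:uhlmann}
Let $\xi,\xi'\in\mathcal R\otimes\HH$ be real unit vectors with reduced states $\sigma,\sigma'$ on $\mathcal R$. Then there is a real orthogonal $U$ on $\HH$ with
\begin{equation}
\|\xi-(1\otimes U)\xi'\|^2\leq D(\sigma\|\sigma').
\end{equation}
This is Uhlmann's theorem over $\R$. Reshape the vectors into real matrices $S,S'$ with $SS^T=\sigma$ and $S'S'^T=\sigma'$. By the real singular value decomposition, the overlap $\Tr(S^TS'U^T)$ can be made equal to $f=\|S^TS'\|_1=\|\sqrt\sigma\sqrt{\sigma'}\|_1$. The squared distance is then $2(1-f)\leq-2\ln f$. Finally, $-2\ln f\leq D(\sigma\|\sigma')$ because the sandwiched R\'enyi divergence increases from order $1/2$ to order $1$ \cite{Renyi}.
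\end{myobs}

\section{What we expect from an emulation}
\label{sec:main}
An emulation should keep the shape, and no experiment should distinguish it well from the original.

\begin{mydef}
A {\bf game} $G$ consists of a probability distribution over the settings $x$, also called questions, and a score $w(a,x)\in[0,1]$. The suprema of the expected score over complex and real models of the given shape are $\omega_\C(G)$ and $\omega_\R(G)$.

For a game with scores in $\{0,1\}$, the {\bf repetition} $G^r$ consists of $r$ independent rounds and is won if all rounds are won. Each party receives its $r$ questions at once and may answer them with one joint measurement.

The {\bf distance} of two predictions is $\Delta(p,\tilde p)=\max_x\frac12\sum_a|p(a|x)-\tilde p(a|x)|$.
\end{mydef}

\begin{myprop}[Main result]
\label{prop:main}
Fix a shape with $n$ parties and agreement constant $\kappa$.
\begin{enumerate}
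\item[a)] For every complex prediction $p$ and every $0\leq\lambda<\kappa$ there is a real prediction $\tilde p$ with $\tilde p(a|x)\geq\lambda\,p(a|x)$ for all $a,x$. If the supremum defining $\kappa$ is attained, we can take $\lambda=\kappa$.
\item[b)] There are an explicit game $G_0$ and a constant $K$, bounded by a polynomial in $n$, such that for all $r\geq1$
\begin{equation}
\omega_\C(G_0^r)=1,\qquad\kappa\leq\omega_\R(G_0^r)\leq\kappa+\frac{8Kn}{\sqrt r}.
\end{equation}
\end{enumerate}
Consequently, with $p$ ranging over complex and $\tilde p$ over real predictions,
\begin{equation}
\label{eq:three}
\begin{gathered}
\inf_{G:\,\omega_\C(G)>0}\frac{\omega_\R(G)}{\omega_\C(G)}=\kappa,\\
\sup_G\big(\omega_\C(G)-\omega_\R(G)\big)=\sup_p\inf_{\tilde p}\Delta(p,\tilde p)=1-\kappa.
\end{gathered}
\end{equation}
\end{myprop}

Parts a) and b) are proven in the next two sections. To deduce Eq.~(\ref{eq:three}), note that a) gives $\omega_\R(G)\geq\kappa\,\omega_\C(G)$ for every game, and $\Delta(p,\tilde p)\leq1-\lambda$. By b), the games $G_0^r$ saturate the ratio and the difference. A prediction that always wins $G_0^r$ has distance at least $1-\omega_\R(G_0^r)$ from every real prediction, which saturates the distance.

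\begin{mycom}
The expected score is linear in the prediction. So nothing changes if we allow mixtures of real models, that is, classical randomness shared by all vertices.
\end{mycom}

\section{Complex models as *-tensor models}
\label{sec:emul}
The emulation runs the complex model and its conjugate side by side. Each party uses its frame to decide which of the two it reads out.

\begin{proof}[Proof of Prop.~(\ref{prop:main}a)]
Let $p$ come from a complex model with edge spaces $\HH_e$, channels $\Lambda_z$ and POVMs $M_v$. Here a source counts as a channel with trivial input. Choose a real preparation $\rho'$, with edge spaces $\HH_e'$ and channels $\Lambda_z'$, and frames with $\Tr(\rho'A_F)\geq\lambda$. Define a new model with edge spaces $\HH_e'\otimes\HH_e\otimes\HH_e$, channels $\Lambda_z'\otimes\Lambda_z\otimes\overline{\Lambda_z}$, and POVMs
\begin{equation}
\label{eq:emul}
\widetilde M_v=F_v\otimes M_v\otimes1+\overline{F_v}\otimes1\otimes\overline{M_v}.
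\end{equation}
The channel $\overline{\Lambda_z}$ has the conjugated Kraus operators of $\Lambda_z$.

We first show that this model is real in a suitable basis. Let $\Theta_e$ be complex conjugation followed by the swap of the last two factors of the edge space. It is anti-unitary with $\Theta_e^2=1$, so it fixes an orthonormal basis. In the products of these bases, entry-wise conjugation of operators is the map
\begin{equation}
B_1\otimes B_2\otimes B_3\ \mapsto\ \overline{B_1}\otimes\overline{B_3}\otimes\overline{B_2}.
\end{equation}
This map fixes $\widetilde M_v$. It permutes the Kraus operators $E_j'\otimes E_k\otimes\overline{E_l}$ of each channel by exchanging $k$ and $l$. A conjugate pair of Kraus operators $E,\overline E$ can be replaced by $\sqrt2\operatorname{Re}E$ and $\sqrt2\operatorname{Im}E$ without changing the channel. So the model is real.

The conjugate model has the same prediction $p$. Expanding Eq.~(\ref{eq:emul}) therefore gives
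\begin{equation}
\tilde p(a|x)=\sum_{S\subseteq\{1,\ldots,n\}}\Pr\big[\{v:o_v=+1\}=S\big]\;p(a_S|x_S)\,p(a_{S^c}|x_{S^c}),
\end{equation}
where $p(a_S|x_S)$ is a marginal. All terms are non-negative. The terms with $S$ empty and $S$ full add up to $\Tr(\rho'A_F)\,p(a|x)$.
\end{proof}

\section{Frames from games}
\label{sec:games}
We now show that a real model can win certain games only when its parties agree on frames. We treat one round first and then many rounds.

\subsection{The basic game: Definition}
\begin{mydef}
Fix a spanning tree of the adjacency graph. For each tree edge introduce three pairs of {\bf labels} $q,q'$, one label of each pair owned by each of the two parties. We call $q$ and $q'$ {\bf partners}, and $q''=q$. The letters $\sigma,\tau$ range over $\{X,Y,Z\}$. A party can be asked the following questions, where $q\neq s$ are labels it owns:
\begin{itemize}
\item A {\bf single question} $(q,\sigma)$, answered by a sign.
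\item A {\bf pair question} $\{(q,\sigma),(s,\tau)\}$, answered by one sign for each entry.
\item A {\bf Bell question} $\{q,s\}$, answered by signs $b_X,b_Y,b_Z$ with product $-1$.
\end{itemize}
In the game $G_0$, the parties receive independent, uniformly random questions. They win if all applicable instances of the following checks are passed:
\begin{enumerate}
\item[1)] If $(q,\sigma)$ is asked singly or in a pair, and $(q',\sigma)$ is asked singly, then the two signs are opposite.
\item[2)] Suppose that $\{q,s\}$ is asked, and that $(q',\sigma)$ and $(s',\sigma)$ are asked, singly if they have different owners and as a pair otherwise. Then $b_\sigma$ is the product of their two signs.
\end{enumerate}
\end{mydef}

We encode every answer by a number in $\{1,2,3,4\}$, with two numbers per sign for single questions. If every party owns at most $d\leq3(n-1)$ labels, it has at most $3d+10\binom d2\leq5d^2$ questions. We put
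\begin{equation}
h=5d^2,\qquad K=5\cdot10^4\,n\,h^3.
\end{equation}

\begin{myobs}
\label{obs:perfect}
A complex model wins $G_0$ with certainty. For each pair of partners, a source reaching both owners prepares a singlet and routes the two qubits to them. Single and pair questions are answered by measuring the named Pauli matrices. A Bell question is answered by measuring the commuting operators $X\otimes X$, $Y\otimes Y$, $Z\otimes Z$, whose product is $-1$. Both checks are passed because a singlet has $\sigma\otimes\sigma=-1$ for every $\sigma$.

With $r$ independent copies we get $\omega_\C(G_0^r)=1$. Prop.~(\ref{prop:main}a) then gives $\omega_\R(G_0^r)\geq\kappa$.
\end{myobs}

\subsection{The basic game: One round}
The next statement is an operator inequality and involves no particular state. This will allow us to use it on events of small probability.

\begin{myprop}
\label{prop:rigid}
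Let $P_v(a|y)$ be real projective measurements for the questions of $G_0$. Let
\begin{equation}
L=\E_y\sum_{a\text{ losing for }y}\ \bigotimes_vP_v(a_v|y_v).
\end{equation}
Then there are frames $F_v$ on the same spaces with $1-A_F\leq KL$.
\end{myprop}

\begin{proof}
Let $X_q,Y_q,Z_q$ be the $\pm1$-valued observables of the single questions. They are real symmetric matrices, and we assume nothing about their commutation relations. Define
\begin{equation}
J_q=X_qY_qZ_q,\qquad R_q=\frac{J_q+J_q^T}2,\qquad O_q=\frac{J_q-J_q^T}{2i}.
\end{equation}
Since $J_q$ is orthogonal, $R_q^2+O_q^2=1$. Each party $v$ picks one of its labels $q(v)$ and uses the frame $F_v=(1+O_{q(v)})/2$.

Fix a complex unit vector $\phi$. Put $\delta=\langle\phi|L|\phi\rangle$ and $\epsilon=2\sqrt{h^3\delta}$, and write $B\sim_jB'$ for $\|(B-B')\phi\|\leq j\epsilon$. This relation is preserved under left multiplication by unitaries, and the subscripts add along chains.

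Each instance of a check fixes the questions of at most three parties, so it applies with probability at least $h^{-3}$. When it applies, it therefore fails with probability at most $h^3\delta$. It demands that a certain product of commuting $\pm1$-valued observables, possibly with a minus sign, equals $1$. So this product is $\sim_11$. In particular $\sigma_q\sim_1-\sigma_{q'}$.

Suppose that unitaries $B_1,\ldots,B_l$ act on one party, that unitaries $B_1',\ldots,B_l'$ act on the others, and that $B_t\sim_{j_t}B_t'$. Replacing the factors one by one from the right gives
\begin{equation}
\label{eq:mirror}
B_1\cdots B_l\ \sim_{j_1+\cdots+j_l}\ B_l'\cdots B_1'.
\end{equation}

\emph{Step 1: Different labels commute.} Let $q\neq s$ be owned by $v$, and let $S,T$ be the commuting observables of the pair question $\{(q,\sigma),(s,\tau)\}$. Check 1) gives $S\sim_1-\sigma_{q'}$ and $T\sim_1-\tau_{s'}$. By Eq.~(\ref{eq:mirror}),
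\begin{equation}
\sigma_q\tau_s\sim_2\tau_{s'}\sigma_{q'}\sim_2ST=TS\sim_2\sigma_{q'}\tau_{s'}\sim_2\tau_s\sigma_q.
\end{equation}
If $W$ is a product of $l$ single-question observables of $v$, then $W\sim_lW'$ for a unitary $W'$ on the other parties. Hence
\begin{equation}
\label{eq:swap}
\sigma_q\tau_sW\sim_lW'\sigma_q\tau_s\sim_8W'\tau_s\sigma_q\sim_l\tau_s\sigma_qW.
\end{equation}

\emph{Step 2: The units of linked labels multiply to $-1$.} Keep $q,s$ as above, and let $B_X,B_Y,B_Z$ be the observables of the Bell question $\{q,s\}$. Put $\Gamma_\sigma=\sigma_{s'}\sigma_{q'}$, so that $\sigma_q\sigma_s\sim_2\Gamma_\sigma$.

We claim that $B_\sigma\sim_5\Gamma_\sigma$. If $q'$ and $s'$ have different owners, this follows directly from check 2). Otherwise let $S',T'$ be the observables of the pair question $\{(q',\sigma),(s',\sigma)\}$. Check 1) gives $S'\sim_1-\sigma_q$ and $T'\sim_1-\sigma_s$. With check 2) we get
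\begin{equation}
B_\sigma\sim_1T'S'\sim_2\sigma_q\sigma_s\sim_2\Gamma_\sigma.
\end{equation}
The $\Gamma_\sigma$ do not act on $v$. So Eq.~(\ref{eq:mirror}) yields
\begin{equation}
X_qX_sY_qY_sZ_qZ_s\sim_6\Gamma_Z\Gamma_Y\Gamma_X\sim_{15}B_XB_YB_Z=-1.
\end{equation}
On the left, exchange $X_s$ with $Y_q$, then $Y_s$ with $Z_q$, then $X_s$ with $Z_q$. By Eq.~(\ref{eq:swap}) with $l=3,1,2$, this costs $14+10+12$. Altogether,
\begin{equation}
\label{eq:units}
J_qJ_s\sim_{57}-1.
\end{equation}
For partners, Eq.~(\ref{eq:mirror}) gives $J_{q'}\sim_3-J_q^T$, so Eq.~(\ref{eq:units}) also holds for $s=q'$. Call two labels \emph{linked} if they are partners, or are distinct and have the same owner. Then Eq.~(\ref{eq:units}) holds for all linked labels, in both orders.

\emph{Step 3: The frames agree.} For linked labels, Eq.~(\ref{eq:units}) says that $J_s\sim_{57}-J_q^T$ and $J_s^T\sim_{57}-J_q$. Taking the difference and the sum gives
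\begin{equation}
O_s\sim_{57}O_q,\qquad R_s\sim_{57}-R_q.
\end{equation}
Every party owns at least three labels, so every label lies on a triangle of links. Going around it gives $R_q\sim_{171}-R_q$, that is, $\|R_q\phi\|\leq171\epsilon/2$.

For a tree edge $uv$, the labels $q=q(u)$ and $s=q(v)$ are joined by at most three links, so $O_q\sim_{171}O_s$. In the state $\phi$ we thus have
\begin{equation}
\begin{aligned}
\Pr[o_u\neq o_v]&=\tfrac12\langle\phi|1-O_qO_s|\phi\rangle\\
&=\tfrac14\big(\|(O_q-O_s)\phi\|^2+\|R_q\phi\|^2+\|R_s\phi\|^2\big)\\
&\leq\tfrac32\cdot171^2\,h^3\delta\leq5\cdot10^4\,h^3\delta.
\end{aligned}
\end{equation}
A union bound over the $n-1$ tree edges gives $\langle\phi|1-A_F|\phi\rangle\leq K\delta$. The frames do not depend on $\phi$, so this is the operator inequality.
\end{proof}

\subsection{The basic game: Many rounds}
We look at a small set $C$ of rounds and one further round $i$. A party's answers in $C$ carry almost no information about its question in round $i$. So the party could have produced those answers first and played round $i$ afterwards, on what is left of its system. We apply Prop.~(\ref{prop:rigid}) to this second stage.

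\begin{myprop}
\label{prop:many}
Consider any real model playing $r$ rounds of $G_0$, and integers $1\leq k<r$ and $t\geq0$. Let $C$ be a uniformly random set of $k$ rounds, independent of the play. Then
\begin{equation}
\label{eq:many}
\Pr[\text{at most $t$ rounds of $C$ are lost}]\leq\kappa+2K\left(\frac{t+1}{k+1}+\frac{n^2k\ln4}{r-k}\right).
\end{equation}
\end{myprop}

\begin{proof}
Let $\rho$ be the real preparation and $\psi$ a real purification of it. For now fix $C$ and a round $i\notin C$. Let $\mathcal E$ be the event that at most $t$ rounds of $C$ are lost.

For party $v$, write $c,b$ for its questions and answers in $C$, and $y,a$ for those in round $i$. Let $M_v(b,a|c,y)$ be its POVM, summed over its other answers and averaged over its other questions. All questions are independent, so these POVMs reproduce the joint statistics of the rounds $C\cup\{i\}$. Put
\begin{equation}
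M_v(b|c)=\E_y\sum_aM_v(b,a|c,y).
\end{equation}

\emph{Step 1: Little information.} Suppose that only $v$ measures. Let $\mathcal R$ consist of all tensor factors of $\psi$ except $\HH_v$. Given $c$ and $y$, the state of $b$ and $\mathcal R$ is
\begin{equation}
\sigma_v^{c,y}=\sum_{b,a}|b\rangle\langle b|\otimes\Tr_{\HH_v}\big[M_v(b,a|c,y)\,|\psi\rangle\langle\psi|\big].
\end{equation}
Put $\sigma_v^c=\E_y\sigma_v^{c,y}$ and
\begin{equation}
I_v(C,i)=\E_{c,y}D(\sigma_v^{c,y}\|\sigma_v^c)=I(y:c\,b\,\mathcal R).
\end{equation}
Let $\mathbf y$ be the list of questions of $v$ outside $C$. Its entries are independent, and $\mathbf y$ is independent of $c\,\mathcal R$. Since $b$ takes $4^k$ values,
\begin{equation}
\label{eq:info}
\sum_{i\notin C}I_v(C,i)\leq I(\mathbf y:c\,b\,\mathcal R)=I(\mathbf y:b\,|\,c\,\mathcal R)\leq k\ln4.
\end{equation}

\emph{Step 2: Two stages.} Put $\mathcal B_v=\R^{4^k}$ and $\mathcal K_v=\HH_v\otimes\R^{4^k}\otimes\R^4$. Define real isometries from $\HH_v$ to $\mathcal B_v\otimes\mathcal K_v$ by
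\begin{equation}
\begin{aligned}
V_v^{c,y}\xi&=\sum_{b,a}|b\rangle\otimes\sqrt{M_v(b,a|c,y)}\,\xi\otimes|b\rangle\otimes|a\rangle,\\
V_v^c\xi&=\sum_b|b\rangle\otimes\sqrt{M_v(b|c)}\,\xi\otimes|b\rangle\otimes|1\rangle.
\end{aligned}
\end{equation}
Tracing out $\mathcal K_v$ from $V_v^{c,y}\psi$ and $V_v^c\psi$ leaves $\sigma_v^{c,y}$ and $\sigma_v^c$. By Obs.~(\ref{obs:uhlmann}) there are real orthogonal matrices $U_v^{c,y}$ on $\mathcal K_v$ with
\begin{equation}
\E_{c,y}\big\|(V_v^{c,y}-U_v^{c,y}V_v^c)\psi\big\|^2\leq I_v(C,i).
\end{equation}
From now on $c$ and $y$ denote the questions of all parties. Define
\begin{equation}
\Psi=\Big(\bigotimes_vV_v^{c_v,y_v}\Big)\psi,\qquad
\Phi=\Big(\bigotimes_vV_v^{c_v}\Big)\psi,\qquad
\Psi'=\Big(\bigotimes_vU_v^{c_v,y_v}\Big)\Phi.
\end{equation}
We pass from $\Psi$ to $\Psi'$ by changing one party at a time. The isometries of the other parties do not affect the norm of each difference. The triangle and Cauchy--Schwarz inequalities thus give
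\begin{equation}
\E_{c,y}\|\Psi-\Psi'\|^2\leq n\sum_vI_v(C,i).
\end{equation}
Read $b_v$ from $\mathcal B_v$, and read $a_v$ from the last factor of $\mathcal K_v$. For given questions, let $\Pi$ project onto the values for which $\mathcal E$ holds and round $i$ is lost. The vector $\Psi$ reproduces the original statistics, so
\begin{equation}
\label{eq:bad}
\E_{c,y}\|\Pi\Psi'\|^2\leq2\Pr[\mathcal E,\ i\text{ lost}]+2n\sum_vI_v(C,i).
\end{equation}

\emph{Step 3: Frames.} Fix $c$, and note that $\Phi$ does not depend on $y$. The operators
\begin{equation}
P_v(a|y_v)=(U_v^{c_v,y_v})^T\,\big(1\otimes1\otimes|a\rangle\langle a|\big)\,U_v^{c_v,y_v}
\end{equation}
are real projective measurements for $G_0$ on $\mathcal K_v$. Let $L$ and $F_v$ be given by Prop.~(\ref{prop:rigid}). Let $\Pi_{\mathcal E}$ be the projector on $\bigotimes_v\mathcal B_v$ that corresponds to $\mathcal E$. Since $A_F\geq0$,
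\begin{equation}
\Pi_{\mathcal E}\otimes1\ \leq\ 1\otimes A_F+K\,\Pi_{\mathcal E}\otimes L.
\end{equation}
Take the expectation value in $\Phi$ and average over $c$. The three terms are as follows:
\begin{itemize}
\item The left side becomes $\Pr[\mathcal E]$, by the definition of $M_v(b|c)$.
\item For each $c$, the first term on the right is $\Tr(\rho A_{F'})$, where $F_v'=(V_v^{c_v})^T(1\otimes F_v)V_v^{c_v}$. These are frames on $\HH_v$ because $V_v^{c_v}$ is a real isometry. So this term is at most $\kappa$.
\item The last term becomes $K\,\E_{c,y}\|\Pi\Psi'\|^2$.
\end{itemize}
With Eq.~(\ref{eq:bad}) we obtain
\begin{equation}
\label{eq:fixed}
\Pr[\mathcal E]\leq\kappa+2K\Big(\Pr[\mathcal E,\ i\text{ lost}]+n\sum_vI_v(C,i)\Big).
\end{equation}

\emph{Step 4: Averaging.} Now choose $C$ uniformly, and $i$ uniformly outside $C$. By Eq.~(\ref{eq:info}), each $I_v(C,i)$ has average at most $k\ln4/(r-k)$.

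Condition on the whole play and on the set $C\cup\{i\}$. Then $i$ is a uniform element of this set. The event ``$\mathcal E$ and $i$ lost'' requires that at most $t+1$ of these $k+1$ rounds are lost, and that $i$ is one of them. So it has probability at most $(t+1)/(k+1)$. Averaging Eq.~(\ref{eq:fixed}) gives Eq.~(\ref{eq:many}).
\end{proof}

\begin{proof}[Proof of Prop.~(\ref{prop:main}b)]
By Obs.~(\ref{obs:perfect}), only the upper bound remains. It is trivial for $r<n^2$. Otherwise take $t=0$ and $k=\lfloor\sqrt r/n\rfloor$, so that $1\leq k\leq r/2$. If all rounds are won, then no round of $C$ is lost. So Eq.~(\ref{eq:many}) gives
\begin{equation}
\omega_\R(G_0^r)\leq\kappa+2K(1+2\ln4)\frac n{\sqrt r}\leq\kappa+\frac{8Kn}{\sqrt r}.\qedhere
\end{equation}
\end{proof}

\begin{myobs}
The separation tolerates noise at a constant rate. For $\gamma>0$, let $G_0^{r,\gamma}$ be won if at most $\gamma r$ rounds are lost. A complex model that loses rounds independently with a fixed probability below $\gamma$ wins it with probability tending to $1$. On the other hand,
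\begin{equation}
\limsup_{r\to\infty}\omega_\R(G_0^{r,\gamma})\leq\kappa+4K\gamma.
\end{equation}
Indeed, given a winning play, the number of lost rounds in $C$ is hypergeometric with mean and variance at most $\gamma k$. By Chebyshev's inequality it exceeds $t=\lfloor2\gamma k\rfloor$ with probability at most $1/(\gamma k)$. Now use Eq.~(\ref{eq:many}) with $k=\lfloor\sqrt r/n\rfloor$.
\end{myobs}

\section{Typical setups and their agreement constants}
\label{sec:setups}
By Prop.~(\ref{prop:main}), every bound on $\kappa$ is a statement about all games and all emulations. We first give general bounds and then look at specific shapes.

\subsection{General bounds and classification}
\begin{mydef}
The {\bf cover number} $\cov$ of a shape is the least number of sources that together reach all parties. The {\bf independence number} $\ind$ is the largest number of pairwise non-adjacent parties.
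\end{mydef}

\begin{myobs}
\label{obs:bounds}
Every shape satisfies
\begin{equation}
2^{1-\cov}\leq\kappa\leq2^{1-\ind}.
\end{equation}
For the lower bound, assign each party to one source of a minimal cover that reaches it. Let $F=(1+Y)/2$, with $Y$ the Pauli matrix. A source with $l$ assigned parties sends them the real state $(F^{\otimes l}+\overline F^{\otimes l})/2$, and every party uses the frame $F$. Each group obtains one common fair sign, and different groups are independent. So the agreement probability is $2^{1-\cov}$.

For the upper bound, pairwise non-adjacent parties have disjoint sets of ancestors, so their reduced state is a product. Their outcomes $o_v$ are thus independent fair coins.
\end{myobs}

\begin{myprop}
\label{prop:class}
If one source reaches all parties, then every complex prediction is a real prediction. Otherwise
\begin{equation}
\kappa\leq1-\frac1{4(n-1)},
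\end{equation}
and there is a game with $\omega_\C=1$ and $\omega_\R\leq1-1/(5(n-1))$.
\end{myprop}

The first statement is essentially that of \cite{MMG}. That perfect agreement on a fair coin needs a common source was proven by Centeno et al.\ \cite{Centeno}. We include a short argument of Efron--Stein type, since we need a bound that is independent of the dimensions.

\begin{proof}
If $\cov=1$, then Obs.~(\ref{obs:bounds}) attains $\kappa=1$, and Prop.~(\ref{prop:main}a) gives $\tilde p=p$.

Otherwise take any real preparation and any frames. Dilate all source states, channels and POVMs $\{F_v,\overline{F_v}\}$, using one pure ancilla $|0\rangle_z$ at each vertex $z$. This gives a unitary circuit acting on $|0\rangle=\bigotimes_z|0\rangle_z$. In the Heisenberg picture, the outcomes $o_v$ are commuting $\pm1$-valued observables $\hat O_v$. Each $\hat O_v$ acts only on the ancillas of $v$ and its ancestors.

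Put $\phi_v=\hat O_v|0\rangle$. Let $Q_v$ project all the other ancillas onto $|0\rangle$, so that $Q_v\phi_v=\phi_v$. The $Q_v$ commute. No vertex is an ancestor of all parties, so their product is $|0\rangle\langle0|$. Also $\langle0|\phi_1\rangle=0$, since $o_1$ is fair. Therefore
\begin{equation}
\begin{aligned}
1=\Big\|\Big(1-\prod_vQ_v\Big)\phi_1\Big\|^2&\leq\sum_v\|(1-Q_v)\phi_1\|^2\leq\sum_{v\neq1}\|\phi_1-\phi_v\|^2\\
&=4\sum_{v\neq1}\Pr[o_1\neq o_v]\leq4(n-1)\big(1-\Tr(\rho A_F)\big).
\end{aligned}
\end{equation}
This bounds $\kappa$. The game is $G_0^r$ for sufficiently large $r$.
\end{proof}

\subsection{Graphs}
A connected graph defines a shape with one party per vertex, and with one source per edge that feeds its two endpoints directly. Then $\cov$ is the edge cover number of the graph.

\begin{myobs}
\label{obs:graphs}
If the graph is bipartite or has a perfect matching, then
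\begin{equation}
\kappa=2^{1-\cov}.
\end{equation}
For bipartite graphs without isolated vertices, K\"onig's theorem states that $\cov=\ind$ \cite{LP}, and Obs.~(\ref{obs:bounds}) applies.

For the second case we use the quantum Finner inequality \cite[Theorem~2]{Finner}. It states that in a quantum network with bipartite sources, $\Pr[o_1,\ldots,o_n]\leq\prod_v\Pr[o_v]^{\eta_v}$ whenever $\eta_v\geq0$ and $\eta_u+\eta_v\leq1$ on every edge. With $\eta_v=1/2$ we get $\kappa\leq2^{1-n/2}$ for every graph. With a perfect matching, $\cov=n/2$, so this meets the lower bound.
\end{myobs}

Together with Eq.~(\ref{eq:three}) this gives the following optimal values:
\begin{center}
\begin{tabular}{lcc}
Shape & $\sup\omega_\C/\omega_\R$ & $\sup(\omega_\C-\omega_\R)$\\
\hline
Entanglement swapping & $2$ & $1/2$\\
Star with $m$ sources & $2^{m-1}$ & $1-2^{1-m}$\\
Chain or rectangular grid, $n$ parties & $2^{\lceil n/2\rceil-1}$ & $1-2^{1-\lceil n/2\rceil}$\\
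Ring or complete graph, $n$ even & $2^{n/2-1}$ & $1-2^{1-n/2}$
\end{tabular}
\end{center}

\begin{mycom}
The first two rows exceed the bounds $\pi/2$ and $(\pi/2)^{m-1}$ of \cite{Batle}. There is no contradiction, since our outer parties have many outcomes and our score is not a correlator. The larger ratios do not come from shifting the score. All scores are non-negative, and the complex model attains the maximal score $1$.
\end{mycom}

\begin{myobs}
Every shape has $\cov\leq n-1$, by taking one source for each edge of a spanning tree. So $\omega_\C/\omega_\R\leq2^{n-2}$ for every game on every shape with $n$ parties, and the star shows that this is optimal. Sarkar et al.\ \cite{Sarkar} ask whether an unbounded ratio is possible with a fixed number of parties. For games, the answer is no.
\end{myobs}

\subsection{Circuits}
\begin{myobs}
Suppose that the parties lie on a line and that each source reaches an interval of them. Then $\kappa=2^{1-\cov}$. To see this, repeatedly mark the leftmost uncovered party and select the interval containing it that extends furthest to the right. The marked parties are pairwise non-adjacent, and there is one for each selected source. So $\ind=\cov$.

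An example is a brickwork circuit with $\ell\geq2$ layers on an open chain of $n$ sites, with a product input state and local measurements at the end. Each source reaches at most $2\ell$ sites, so $\kappa\leq2^{1-n/(2\ell)}$. The best real emulation with the same layout thus has a worst-case success probability that is exponentially small in $n/\ell$, however large its bond dimensions are.
\end{myobs}

\begin{myrem}
Three questions remain. First, Eq.~(\ref{eq:three}) holds for every shape, but we do not have a closed expression for every $\kappa$. For the triangle, the arguments above give $1/2\leq\kappa\leq1/\sqrt2$. Second, our constant $K$ is far too large for an experiment, and we do not know the smallest games that come close to $\kappa$. Third, we have assumed that all observed outcomes occur at the end of the network. If a measuring party may also signal to later parties, it can pass on both its frame and its setting, and our converse does not apply as it stands.
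\end{myrem}

\end{document}
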